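\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fin}{\hfill$\square$}

\title{Isolated cohomological representations and least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Kazhdan's property (T) concerns a single point of the unitary dual $\widehat G$ of a group $G$: it asks that the trivial representation be isolated for the Fell topology. For a connected semisimple Lie group, the only obstruction is a factor of type $SO(n,1)$ or $SU(n,1)$ \cite{Kazhdan,Kostant}. The trivial representation belongs to a finite family, that of the {\bf cohomological representations} $A_{\fq}$ of Vogan and Zuckerman \cite{VZ}, and the same question can be put to the whole family.

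\begin{prob}\label{pb}
For which $\theta$-stable parabolic subalgebras $\fq$ is $A_{\fq}$ an isolated point of $\widehat G$?
\end{prob}

The answer, Theorem \ref{main} below, is due to Vogan \cite{Vogan}, whose proof goes through the Langlands classification. Bergeron \cite[Th\'eor\`eme 1.2]{Bergeron} found a more elementary proof, and built on the theorem his results on the cohomology of arithmetic manifolds. More recently Bader, Glasner, Gorfine and Sauer \cite{BGGS} have shown that the non-isolated $A_{\fq}$ govern the non-Hausdorff part of continuous cohomology. Our purpose is to give a simpler proof of Theorem \ref{main}, in both directions and for all $G$. We do not return to the arithmetic applications.

Here is what the theorem says in an example, worked out in \S 2. Let $G=O(p,q)^0$, with $p,q\geq 1$ and $p+q\geq 3$, and let $\fq$ have Levi subgroup $U(1)^r\times O(p,q-2r)^0$, where $0\leq 2r\leq q$.

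\begin{thm}\label{orth}
This representation $A_{\fq}$ is {\bf isolated} in $\widehat G$ exactly when $\min(p,q-2r)\geq 2$ and $p+q-2r\geq 5$.
\end{thm}

Bergeron's proof is the closest to ours, and we borrow its opening. By Kuga's lemma, a representation close to $A_{\fq}$ but different from it contains a $K$-type next to the lowest $K$-type of $A_{\fq}$, and Parthasarathy's Dirac inequality applies to this $K$-type. Bergeron then calls on Kumaresan's theorem \cite{Kumaresan}, the combinatorial core of the classification of cohomological representations, to obtain a second parabolic subalgebra. He compares it with $\fq$ by a case analysis that uses further results of \cite{VZ}.

We do without Kumaresan's theorem. We write the highest weight of the neighbouring $K$-type as a combination of noncompact roots, with coefficients in $[0,1]$ whose {\bf sum of squares is least}. The Lagrange multiplier of this problem defines the second parabolic subalgebra. The Cauchy--Schwarz inequality then shows that the two nilradicals differ by exactly one noncompact root (Lemma \ref{ls}). Such a root can only come from $SO(n,1)$ or $SU(n,1)$; this is asserted in \cite{Bergeron}, and we prove it in a few lines (Lemma \ref{rk1}).

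For the converse we use the same cohomologically induced families as Vogan and Bergeron. To see that they accumulate at $A_{\fq}$, however, we only follow one $K$-type and the Casimir eigenvalue (Lemma \ref{cv}). Standard modules, Langlands quotients and induction in stages are then not needed.

\section{Vogan's criterion}

Let $G$ be a connected real semisimple Lie group with finite centre, $K$ a maximal compact subgroup, $\theta$ the Cartan involution and $\fg_0=\fk_0\oplus\fp_0$ the Cartan decomposition. We drop the index $0$ to complexify. Write $\langle\ ,\ \rangle$ for the Killing form and $\Omega$ for the Casimir element. Fix a Cartan subalgebra $\ft_0$ of $\fk_0$, and identify the Euclidean space $i\ft_0$ with its dual. The centralizer $\fh$ of $\ft$ is a Cartan subalgebra of $\fg$.

Let $\Delta(\fk)$ and $\Delta(\fp)$ be the sets of nonzero weights of $\ft$ in $\fk$ and in $\fp$. The weight spaces $\fk_\alpha$ and $\fp_\alpha$ are lines. Together these weights form a root system, possibly non-reduced; in sums over roots, a root lying in both sets is counted twice. A root is {\it noncompact imaginary} if it lies in $\Delta(\fp)$ but not in $\Delta(\fk)$. The positive systems are the restrictions of the $\theta$-stable positive systems of $(\fg,\fh)$. Their half-sums are therefore regular, and all have the same norm $\|\rho\|$.

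Fix a positive system $\Delta^+(\fk)$, with half-sum $\rho_c$, and let $W_K$ be the Weyl group of $K$. The word {\it dominant} always refers to $\Delta^+(\fk)$, and $V_\chi$ is the $K$-type of highest weight $\chi$. For $Y\in i\ft_0$, let $\fl(Y)$ be the kernel of ${\rm ad}\,Y$ and $\fu(Y)$ the sum of its positive eigenspaces. Put
$$\fq(Y)=\fl(Y)\oplus\fu(Y),\qquad \Phi(Y)=\{\alpha\in\Delta(\fp):\alpha(Y)>0\},\qquad \mu(Y)=\sum_{\alpha\in\Phi(Y)}\alpha .$$

Now fix a dominant $X\in i\ft_0$. Write $\fq=\fl\oplus\fu$ for $\fq(X)$, $\mu$ for $\mu(X)$, $R$ for $\dim(\fu\cap\fp)$, and $L$ for the centralizer of $X$ in $G$, which is connected. A generator $e$ of the line $\bigwedge^R(\fu\cap\fp)$ is a highest weight vector of a copy of $V_\mu$ in $\bigwedge^R\fp$. We take as the definition of $A_{\fq}$ its usual characterization (\cite[Theorem 2.5 and Proposition 6.1]{VZ}, and \cite{Vogan2} for unitarity):
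\begin{equation}\label{def}
A_{\fq}\mbox{ is the only }\sigma\in\widehat G\mbox{ that contains }V_\mu\mbox{ and satisfies }\sigma(\Omega)=0 .
\end{equation}
Every irreducible unitary representation with nonzero $(\fg,K)$-cohomology is an $A_{\fq}$ for which $L$ has no compact non-abelian simple factor \cite{VZ}. We assume from now on that $L$ has no such factor. Then
\begin{equation}\label{gen}
\mbox{the Lie algebra }\fl\mbox{ is generated by }\ft\mbox{ and }\fl\cap\fp .
\end{equation}
Finally, choose a positive system $\Delta^+\supset\Delta^+(\fk)$ whose roots are $\geq 0$ on $X$. Let $\Pi$ be its set of simple roots, and $\Pi(\fl)$ the subset of those that vanish on $X$.

\begin{thm}[Vogan]\label{main}
The representation $A_{\fq}$ is {\bf isolated} in $\widehat G$ if and only if both of the following conditions hold.
\begin{enumerate}
\item No factor of $L$ is locally isomorphic to $SO(n,1)$ or $SU(n,1)$, $n\geq 1$. (For $SO(1,1)$, this means that the centre of $L$ is compact.)
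\item No noncompact imaginary root of $\Pi$ is orthogonal to $\Pi(\fl)$.
\end{enumerate}
\end{thm}

We shall use three classical facts about the Fell topology.
\begin{itemize}
\item[(a)] It has a countable base, and the representations containing a given $K$-type form an open set (cf. \cite[\S 3.3]{Dixmier}).
\item[(b)] The function $\sigma\mapsto\sigma(\Omega)$ is continuous on $\widehat G$ \cite{BD}.
\item[(c)] For $f\in L^1(G)$ and $c>0$, the set $\{\sigma\in\widehat G:\|\sigma(f)\|\geq c\}$ is quasi-compact \cite[3.3.7]{Dixmier}.
\end{itemize}
We shall also use the Dirac inequality (\cite{Parthasarathy}, \cite[Lemma 4.2]{VZ}). Suppose that $\sigma\in\widehat G$ contains $V_\chi$. Let $\Psi\supset\Delta^+(\fk)$ be any positive system, $\rho_n$ the half-sum of its roots in $\fp$, and $w\in W_K$ an element making $\chi-\rho_n$ dominant. Then
\begin{equation}\label{dirac}
\|w(\chi-\rho_n)+\rho_c\|^2\ \geq\ \|\rho\|^2+\sigma(\Omega).
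\end{equation}

\medskip
\noindent
{\it Proof of Theorem \ref{main}.} {\bf The conditions are sufficient.} Assume 1 and 2, and suppose that a sequence $\sigma_j\neq A_{\fq}$ converges to $A_{\fq}$. By (a) and (b), we may assume that every $\sigma_j$ contains $V_\mu$, and $\sigma_j(\Omega)\to 0$. By (\ref{def}), $\sigma_j(\Omega)\neq 0$.

Let $\omega\in{\rm Hom}_K(\bigwedge^R\fp,\sigma_j)$ have as its image a copy $V$ of $V_\mu$. Kuga's lemma \cite[II.2]{BW} states that $dd^*+d^*d=-\sigma_j(\Omega)$ on the complex ${\rm Hom}_K(\bigwedge^*\fp,\sigma_j)$. So $d\omega$ or $d^*\omega$ is nonzero. Both take their values in $\fp\cdot V$, which is a quotient of $\fp\otimes V_\mu$. Hence $\sigma_j$ contains a $K$-type $V_\chi$ such that
\begin{equation}\label{nb}
V_\chi\subset{\textstyle\bigwedge^{R\pm1}}\fp,\qquad \chi=\mu+\delta,\qquad \delta\in\Delta(\fp)\cup\{0\}.
\end{equation}
The same $\chi$ occurs for infinitely many $j$. Passing to the limit in (\ref{dirac}), we get
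\begin{equation}\label{D}
\|w(\chi-\rho_n)+\rho_c\|\geq\|\rho\|\quad\mbox{for all }\Psi\mbox{ and }w\mbox{ as in (\ref{dirac})}.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{ls}
Let $S$ be a subset of $\Delta(\fp)$ whose elements are all positive on some vector of $i\ft_0$. Suppose that $\chi=\sum_{\alpha\in S}\alpha$ is dominant and satisfies (\ref{D}). Then $S=\Phi(Y)$ for some dominant $Y\in i\ft_0$.
\end{lem}
{\it Proof of Lemma \ref{ls}.} Among all expressions
$$\chi=\sum_{\alpha\in\Delta(\fp)}t_\alpha\,\alpha,\qquad 0\leq t_\alpha\leq 1,$$
take one that minimizes $\frac12\sum t_\alpha^2$. The constraints are affine, so the Lagrange--Kuhn--Tucker rule applies \cite[\S 28]{Rockafellar}: there is $Y\in i\ft_0$ such that each $t_\alpha$ minimizes $\frac12t^2-t\,\alpha(Y)$ on $[0,1]$. Thus $t_\alpha=\varphi(\alpha(Y))$, where $\varphi(x)$ is the point of $[0,1]$ nearest to $x$, and
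$$\chi=F(Y):=\sum_{\alpha\in\Delta(\fp)}\varphi(\alpha(Y))\,\alpha .$$

The map $F$ commutes with $W_K$. It also preserves dominance. Indeed, let $\gamma\in\Delta^+(\fk)$, with reflection $s_\gamma$, and let $\gamma(Z)\geq 0$. Since $\varphi$ is non-decreasing, every term of
$$2\langle F(Z),\gamma\rangle=\sum_{\alpha\in\Delta(\fp)}\big[\varphi(\alpha(Z))-\varphi((s_\gamma\alpha)(Z))\big]\,\langle\alpha,\gamma\rangle$$
is $\geq 0$. So $F$ sends the dominant conjugate of $Y$ to the dominant conjugate of $\chi$, which is $\chi$. We may therefore assume that $Y$ is dominant, still with $t_\alpha=\varphi(\alpha(Y))$.

Choose a positive system $\Psi\supset\Delta^+(\fk)$ whose roots are $\geq0$ on $Y$, and let $\rho_n$ and $w$ be as in (\ref{dirac}). We have $t_\alpha=0$ outside $\Psi$, so
$$\xi:=\chi-\rho_n+w^{-1}\rho_c=\sum_{\alpha\in\Psi}c_\alpha\,\alpha,$$
where $c_\alpha=t_\alpha-\frac12$ for the roots of $\fp$ and $c_\alpha=\pm\frac12$ for the roots of $\fk$. By (\ref{D}), $\|\xi\|\geq\|\rho\|$. Let $\rho'$ be the half-sum of a positive system whose roots are $\geq 0$ on $\xi$. Then
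$$\|\xi\|^2=\sum_{\alpha\in\Psi}c_\alpha\langle\alpha,\xi\rangle\ \leq\ \frac12\sum_{\alpha\in\Psi}|\langle\alpha,\xi\rangle|=\langle\rho',\xi\rangle\ \leq\ \|\rho\|\,\|\xi\|\ \leq\ \|\xi\|^2 .$$
Equality holds throughout. Equality in the last two inequalities gives $\xi=\rho'$, so $\xi$ is regular. Equality in the first then gives $c_\alpha=\pm\frac12$ for all $\alpha$. Hence each $t_\alpha$ is $0$ or $1$. Since $t_\alpha>0$ exactly when $\alpha(Y)>0$, this means that
\begin{equation}\label{kum}
\chi=\mu(Y).
\end{equation}

Evaluating at $Y$, we get $\sum_{S}\alpha(Y)=\sum_{\Phi(Y)}\alpha(Y)$, which forces $\Phi(Y)\subset S$. By (\ref{kum}) the remaining elements of $S$ add up to $0$. They are all positive on one vector, so there are none. \fin

\medskip

The second lemma explains where $SO(n,1)$ and $SU(n,1)$ come from.

\begin{lem}\label{rk1}
Let $Y_1,Y_2\in i\ft_0$, and suppose that exactly one root $\beta\in\Delta(\fp)$ satisfies $\beta(Y_1)=0<\beta(Y_2)$. Then $\fp_{\pm\beta}\subset\fm$ for a simple ideal $\fm_0$ of $\fl(Y_1)_0$ isomorphic to $\so(n,1)$ $(n\geq2)$ or $\su(n,1)$ $(n\geq1)$.
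\end{lem}
{\it Proof of Lemma \ref{rk1}.} The decomposition of $\fl(Y_1)_0$ into its centre and its simple ideals is stable under $\theta$ and $\ft_0$. So the two conjugate lines $\fp_{\pm\beta}$ lie in the complexification of one simple ideal $\fm_0$. Let $Z\in\fm_0\cap\fk_0$ be the component of $iY_2$. On $E=\fm_0\cap\fp_0$, the operator ${\rm ad}\,Z$ is skew-symmetric of rank $2$. Its image is a plane $P$, and its kernel is $P^\perp$.

We first show that $\fm_0$ has real rank one. Fix $x\neq0$ in $P$, so that $x$ and $[Z,x]$ span $P$. Let $y\in E$ be orthogonal to $x$ and commute with $x$; we must show that $y=0$. We have $\langle[Z,x],y\rangle=\langle Z,[x,y]\rangle=0$. Hence $y\in P^\perp$, that is, $[Z,y]=0$. So $y$ commutes with $[Z,x]$, and thus with all of $P$. Invariance of the form now gives
$$y\perp[Z',P]\qquad\mbox{for all }Z'\in\fm_0\cap\fk_0 .$$
Take $Z'={\rm Ad}(k)Z$, with $k$ near $1$ in the connected group with Lie algebra $\fm_0\cap\fk_0$. Then $[Z',P]$ is still a plane. It is contained in ${\rm Ad}(k)P$, and so equals it. Therefore $y\perp{\rm Ad}(k)P$ for $k$ near $1$, and by analyticity for all $k$. As $\fm_0$ is simple, this group acts irreducibly on $E$. Hence $y=0$.

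It remains to exclude the other simple algebras of real rank one, $\mathfrak{sp}(n,1)$ $(n\geq2)$ and $\mathfrak f_{4(-20)}$. Their noncompact roots are respectively
$$\pm\varepsilon_0\pm\varepsilon_i\quad(1\leq i\leq n)\qquad\mbox{and}\qquad{\textstyle\frac12}(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4).$$
Removing one pair of opposite roots does not change the span of either list. But $Y_2$ vanishes on all the roots of $\fm\cap\fp$ except $\pm\beta$. So neither algebra occurs. \fin

\medskip

We return to (\ref{nb}). The largest eigenvalue of $X$ on $\bigwedge^*\fp$ is $\mu(X)$, and its eigenspace is $e\wedge\bigwedge^*(\fl\cap\fp)$. In particular $\delta(X)\leq0$, which leaves three cases.

\smallskip
{\it Suppose that $\delta=0$.} A highest weight vector of $V_\chi\subset\bigwedge^{R\pm1}\fp$ is then of the form $e\wedge v$, with $v\in\fl\cap\fp$ nonzero of weight $0$. The root vectors of $\fl\cap\fk$ kill $e$. So $v$ is a highest weight vector of weight $0$ for $\fl\cap\fk$, and hence commutes with $\fl\cap\fk$. The subspace $[v,\fl\cap\fp]$ of $\fl\cap\fk$ is then orthogonal to $\fl\cap\fk$, so it is zero. Thus $v$ is central in $\fl$ and the centre of $L$ is not compact, contrary to condition 1.

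\smallskip
{\it Suppose that $\delta\neq0$ and $\delta(X)=0$.} The set $\Phi(X)\cup\{\delta\}$ has sum $\chi$, and its elements are positive on $X+\epsilon\delta$ for small $\epsilon>0$. By Lemma \ref{ls} it equals some $\Phi(Y)$. Lemma \ref{rk1}, applied to $(X,Y)$, contradicts condition 1.

\smallskip
{\it Suppose that $\delta=-\beta$ with $\beta\in\Phi(X)$.} By Lemma \ref{ls}, $\Phi(X)\setminus\{\beta\}=\Phi(Y)$ for some dominant $Y$. Put $\fl'=\fl(Y)$. Then
$$\fl'\cap\fp=(\fl\cap\fp)\oplus\fp_\beta\oplus\fp_{-\beta},$$
and $\fl\subset\fl'$ by (\ref{gen}). Let $\fm_0$ be the ideal of $\fl'_0$ given by Lemma \ref{rk1}, applied to $(Y,X)$. Then $\fm_0\cap\fl_0$ is an ideal of $\fl_0$. It is also the centralizer in $\fm_0$ of an element of $\fm_0\cap\fk_0$, namely the component of $iX$. Diagonalizing this element in the standard representation shows that $\fm_0\cap\fl_0$ is the product of a subalgebra of $\fk_0$ with $\so(n',1)$ or $\su(n',1)$, for some $n'\geq0$. Condition 1 forces $n'=0$. So $\fm\cap\fp=\fp_\beta\oplus\fp_{-\beta}$, and $\fm\cong\mathfrak{sl}_2$.

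All the other root spaces of $\fl'$ commute with the ideal $\fm$, so their roots are orthogonal to $\beta$. In particular $\beta$ is orthogonal to $\Pi(\fl)$, and $\beta\notin\Delta(\fk)$, that is, $\beta$ is noncompact imaginary. Moreover $\beta$ is simple. Indeed, all roots of $\Delta^+$ are $\geq0$ on $Y$: those of $\fk$ because $Y$ is dominant, and those of $\fp$ because $\Phi(Y)\subset\Delta^+$. If $\beta$ were a sum of two roots of $\Delta^+$, both would vanish on $Y$. They would be roots of $\fl'$ other than $\pm\beta$, hence orthogonal to their sum $\beta$, which is absurd. So $\beta\in\Pi$, contrary to condition 2.

\smallskip
All three cases are impossible, and $A_{\fq}$ is isolated.

\bigskip
\noindent
{\bf The conditions are necessary.} We begin with a test for convergence.

\begin{lem}\label{cv}
Let $(\sigma_j)$ be a sequence in $\widehat G$ such that every $\sigma_j$ contains $V_\mu$ and $\sigma_j(\Omega)\to0$. Then $A_{\fq}$ is a cluster point of $(\sigma_j)$.
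\end{lem}
{\it Proof of Lemma \ref{cv}.} Let $v_j$ be a unit vector of type $V_\mu$ in $\sigma_j$, and let $(x_a)$ be an orthonormal basis of $\fg_0$ for the form $-\langle\,\cdot\,,\theta\,\cdot\,\rangle$. The sum
$$\sum_a\|\sigma_j(x_a)v_j\|^2=2\langle\mu,\mu+2\rho_c\rangle-\sigma_j(\Omega)$$
is bounded in $j$. Since $\|\sigma_j(\exp x)v_j-v_j\|\leq\|\sigma_j(x)v_j\|$, there is a neighbourhood $U$ of $1$ in $G$ such that $\|\sigma_j(g)v_j-v_j\|\leq\frac12$ for all $g\in U$ and all $j$.

Let $f$ be a continuous probability density supported in $U$, and let $\kappa$ be the measure on $K$ that acts as the projection onto the vectors of type $V_\mu$. Then $\|\sigma_j(f*\kappa)\|\geq\frac12$. By (c), the sequence has a cluster point $\sigma$ with $\sigma(f*\kappa)\neq0$. This $\sigma$ contains $V_\mu$, and $\sigma(\Omega)=0$ by (b). By (\ref{def}), $\sigma=A_{\fq}$. \fin

\medskip

We need two standard properties of cohomological induction. Let $Y\in i\ft_0$ be such that the roots of $\Delta^+$ are $\geq0$ on $Y$. Let $L'$ be its centralizer in $G$, and $\rho(\fu')$ the half-sum of the roots of $\fh$ in $\fu'=\fu(Y)$. Let $\tau$ be an irreducible unitary representation of $L'$ with infinitesimal character $\lambda-\rho(\fu')$, where $\lambda\in\fh^*$ satisfies ${\rm Re}\,\langle\lambda,\alpha\rangle>0$ for every root $\alpha$ of $\fh$ in $\fu'$. Write ${\cal R}\tau$ for the module cohomologically induced from $\tau$ through $\fq(Y)$.
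\begin{itemize}
\item[(d)] The module ${\cal R}\tau$ is irreducible and unitary, with infinitesimal character $\lambda$ (\cite[Theorems 1.2 and 1.3]{Vogan2}, \cite[Theorems 0.50 and 0.51]{KV}).
\item[(e)] If $\tau$ contains the $(L'\cap K)$-type of highest weight $\eta$, and $\eta+\mu(Y)$ is dominant, then ${\cal R}\tau$ contains $V_{\eta+\mu(Y)}$ (the bottom layer, \cite[\S V.6]{KV}).
\end{itemize}

It is enough to find such a $Y$, and irreducible unitary representations $\tau_j$ of $L'$, with the following two properties:
\begin{itemize}
\item each $\tau_j$ contains the $(L'\cap K)$-type of highest weight $\mu-\mu(Y)$;
\item their infinitesimal characters tend to that of the trivial representation, and differ from it.
\end{itemize}
Indeed, we can then choose the parameters $\lambda_j$ so that $\lambda_j\to\rho$ and $\lambda_j\neq\rho$, where $\rho$ is the half-sum of $\Delta^+$. For large $j$, (d) and (e) apply, and $\lambda_j$ lies outside the finite Weyl orbit of $\rho$. Since $A_{\fq}$ has infinitesimal character $\rho$, the representations ${\cal R}\tau_j$ differ from $A_{\fq}$. They contain $V_\mu$, and their Casimir eigenvalues $\langle\lambda_j,\lambda_j\rangle-\langle\rho,\rho\rangle$ tend to $0$. By Lemma \ref{cv}, $A_{\fq}$ is not isolated.

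\smallskip
{\it If condition 1 fails,} take $Y=X$. The group $L$ maps onto $\RR$, or onto the adjoint group of $\so(n,1)$ $(n\geq2)$ or $\su(n,1)$. In the first case, pull back nontrivial unitary characters tending to $1$. In the second, pull back spherical complementary series whose parameter tends to that of the trivial representation \cite{Kostant}. These $\tau_j$ have an $(L\cap K)$-fixed vector, as required.

\smallskip
{\it If condition 2 fails,} let $\beta\in\Pi$ be noncompact imaginary and orthogonal to $\Pi(\fl)$. Take $Y$ on which the roots of $\Pi(\fl)\cup\{\beta\}$ vanish and the other simple roots equal $1$. The support of a root in the Dynkin diagram is connected, and $2\beta$ is not a root because the $\beta$-weight space of $\fg$ is a line. So the roots of $\fl(Y)$ are those of $\fl$ together with $\pm\beta$. Hence $\mu-\mu(Y)=\beta$, and $\fp_{\pm\beta}$ generate an ideal of $\fl(Y)$ with real form $\mathfrak{sl}(2,\RR)$. The adjoint action on this ideal maps $L'$ onto $PSL(2,\RR)$, and $L'\cap K$ onto $PSO(2)$. Pull back complementary series of $PSL(2,\RR)$ whose parameter tends to that of the trivial representation. They contain every character of $PSO(2)$, in particular the one of weight $\beta$.

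This completes the proof of Theorem \ref{main}. \fin

\bigskip
\noindent
{\bf Remarks.} {\bf 1.} Up to (\ref{kum}), the proof of Lemma \ref{ls} works for any dominant $\chi$ that satisfies (\ref{D}) and lies in the polytope $\{\sum t_\alpha\alpha:0\leq t_\alpha\leq1\}$. Since this polytope contains the weights of $\bigwedge^*\fp$, we have reproved Kumaresan's theorem along the way. The polytope is that of the unitarily small $K$-types of Salamanca-Riba and Vogan, who describe it in terms of positive systems \cite[Theorem 6.7]{SV}. For such a $K$-type, the bound $\|w(\chi-\rho_n)+\rho_c\|\leq\|\rho\|$ for a suitable $\Psi$ is in Dong \cite[Proposition 4.3]{Dong}. What the least-squares choice adds is an immediate treatment of the case of equality. We have not met this argument in the literature.

{\bf 2.} Property (T) is not used, for $G$ or for $L$. For $X=0$ condition 2 is empty, and Theorem \ref{main} becomes the theorem of Kazhdan and Kostant.

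\section{The example of the orthogonal groups}

{\it Proof of Theorem \ref{orth}.} Put $s=q-2r$. In the usual coordinates $\varepsilon_i$ on $\ft$, the element $X$ lies in the factor $i\,\so(q)$ of $i\fk_0$, with $\varepsilon_1(X)>\dots>\varepsilon_r(X)>0$ and all other coordinates zero.

If $s=0$, then $\fl\cap\fp=0$. A small perturbation makes $X$ regular without changing $\Phi(X)$, hence without changing $A_{\fq}$. After it, $\fl=\ft=\fh$, all roots are imaginary and $\Pi(\fl)$ is empty. Some simple root is noncompact, because $G$ is noncompact. So condition 2 fails.

If $s\geq1$, the group $L$ has no compact non-abelian simple factor. Condition 1 fails when $\min(p,s)=1$. It also fails when $p=s=2$, since $\so(2,2)\cong\so(2,1)\times\so(2,1)$. In the remaining cases $\min(p,s)\geq2$ and $p+s\geq5$. Then $\so(p,s)$ is simple of real rank at least $2$, and condition 1 holds. If $r=0$, condition 2 is empty. If $r\geq1$, the simple roots outside $\Pi(\fl)$ are the compact roots $\varepsilon_i-\varepsilon_{i+1}$ $(i<r)$ and one root $\varepsilon_r-\varepsilon$, where $\varepsilon$ is the highest weight of the standard representation of $\so(p,s)$. This last root is not orthogonal to $\Pi(\fl)$. So condition 2 holds as well, and Theorem \ref{main} gives the result. \fin

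\end{document}
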